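\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sf}{\mathbb{S}^2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Global relaxation for reactive Boltzmann]{Global relaxation to chemical equilibrium at the rate of the spectral gap for the reactive Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
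We consider the Boltzmann system for a gaseous mixture with cutoff hard potentials and an arbitrary finite network of reversible bimolecular reactions. We prove that every spatially homogeneous solution with finite mass, energy and entropy converges exponentially to its chemical equilibrium. Every rate below the spectral gap of the linearized operator is attained, and this threshold is optimal. The network may have boundary equilibria, so the result is a kinetic counterpart of the global attractor theorem for detailed balanced mass action systems. On the torus, we obtain exponential convergence for weakly inhomogeneous data of any size and, in the absence of boundary equilibria, for all uniformly regular solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies the long-time behavior, far from equilibrium, of the Boltzmann system for a mixture of reacting gases. We show that the spectral gap of the linearized collision operator governs the relaxation of spatially homogeneous solutions, whatever the size of the datum and whatever the network of reversible bimolecular reactions.

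For a single species with cutoff hard potentials, the homogeneous Cauchy problem is well posed \cite{Ark1,MW}. Arkeryd \cite{Ark2} proved exponential convergence to the Maxwellian in $L^1$, Mouhot \cite{Mou2} identified the rate with the spectral gap, and Lu and Mouhot \cite{LM2} extended this to measure data. On the torus, exponential convergence is known for weakly inhomogeneous data \cite{AEP,GMM}. For general data it is known under a priori bounds on the solution \cite{DV,GMM,HJKLP}.

A reacting mixture is described by a distribution $F=(F_1,\dots,F_N)$ solving
\begin{equation}\label{eq:BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad t>0,\ x\in\T^3,\ v\in\R^3,
\end{equation}
where $Q$ accounts for elastic and reactive collisions \cite{RS,GS}. For the single reaction $\mathcal S_1+\mathcal S_2\leftrightharpoons\mathcal S_3+\mathcal S_4$, global existence is studied in \cite{GP}, and convergence without a rate is obtained in \cite{KOS} for solutions assumed to be uniformly bounded and equicontinuous. Explicit spectral gaps and perturbative theories are available for inert mixtures \cite{DJMZ,BD,AL}. Bondesan and Tang \cite{BT} obtained an explicit gap for the single reaction, and left relaxation far from equilibrium as an open question. We know of no earlier rate of convergence for large data in the presence of reactions.

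Chemistry brings an obstruction that does not exist for inert gases. A network may have \emph{boundary equilibria}, in which some species are absent and no entropy is produced. The $H$-theorem does not prevent a solution from approaching them. For the ordinary differential equations of mass action kinetics \cite{HJ}, excluding this is the global attractor conjecture. Craciun \cite{Cra} proposed a proof, and the conjecture follows from the recent persistence theorem of \cite{OAI}; see \cite{LNWH}. These results require rate constants that are fixed, or bounded above and below. In a kinetic model the concentrations satisfy no closed equation. The effective rate of a reaction depends on the velocity profiles of the reactants, and the profile of a rare species may lie below the activation energy or at very high speeds.

Our main result, Theorem~\ref{th:main}, overcomes this difficulty and answers the question of \cite{BT} in the homogeneous setting, for hard potentials. Its key step shows that, as long as all concentrations exceed $\eps$, each reactive flux obeys the law of mass action up to a factor $\eps^{\pm\delta}$, with $\delta$ arbitrarily small. This rests on a backward Harnack inequality for the concentrations, and it is accurate enough for the piecewise affine barriers of \cite{OAI} to apply. Theorem~\ref{th:torus} then carries exponential convergence to the torus.

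Section~2 presents the model. Section~3 recalls the known results that we use, states the theorems and outlines the strategy. Sections~4 and~5 contain the proofs.

\section{The reactive kinetic model}

The species $\mathcal S_i$, $1\le i\le N$, has mass $m_i>0$, chemical energy $E_i$ and statistical weight $\varkappa_i>0$. In \cite{RS,BT} one has $\varkappa_i=m_i^3$; an extra factor accounts for the degeneracy of an internal level. We regard $F$ as a function of $z=(i,v)$, write $\int F=\sum_i\int F_i\dd v$, and set
\[
n_i=\int_{\R^3}F_i\dd v,\qquad w(z)=\tfrac12m_i|v|^2+E_i .
\]
Adding a constant to all the $E_i$, we assume $w\ge1$.

\head{Collisions and reactions.} A \emph{channel} $r=(i,j,h,k)$, with $m_i+m_j=m_h+m_k$, stands for $\mathcal S_i+\mathcal S_j\to\mathcal S_h+\mathcal S_k$. Its stoichiometric vector is $\zeta_r=\mathbf e_h+\mathbf e_k-\mathbf e_i-\mathbf e_j$. The network is any set of channels that contains the elastic channels $(i,j,i,j)$ and is invariant under $r\mapsto(j,i,k,h)$ and under $r\mapsto\bar r=(h,k,i,j)$.

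Let $m_{ij}=m_im_j/(m_i+m_j)$ and $g=|v-v_*|$, and define $g'\ge0$ by
\[
\tfrac12m_{ij}g^2+E_i+E_j=\tfrac12m_{hk}g'^2+E_h+E_k .
\]
For $\sigma\in\Sf$, the outgoing velocities are
\[
v'=\frac{m_iv+m_jv_*+m_kg'\sigma}{m_i+m_j},\qquad v_*'=\frac{m_iv+m_jv_*-m_hg'\sigma}{m_i+m_j}.
\]
We write $f,f_*,f',f'_*$ for the values of $f$ at $(i,v),(j,v_*),(h,v'),(k,v'_*)$, and $\Delta f=f'+f_*'-f-f_*$. Thus $\Delta w=0$. The collision operator is
\[
Q_i(F,F)=\sum_{j,h,k}\int_{\R^3\times\Sf}B_r(g,\cos\theta)\Big[\frac{\varkappa_i\varkappa_j}{\varkappa_h\varkappa_k}F'F_*'-FF_*\Big]\dd\sigma\dd v_*,
\]
where $\cos\theta=\sigma\cdot(v-v_*)/g$. The kernel $B_r\ge0$ vanishes where $g'$ is not defined.

\head{Assumptions on the cross-sections.} Fix $\gamma\in(0,1]$ and put $\alpha=\frac{1-\gamma}2$, $\beta=\frac{1+\gamma}2$. We always assume the following.
\begin{enumerate}[leftmargin=1.4cm]
\item[(B1)] $B_{ijhk}=B_{jikh}$, and $\varkappa_i\varkappa_jm_{ij}^{-1}\,gB_r(g,\cdot)=\varkappa_h\varkappa_km_{hk}^{-1}\,g'B_{\bar r}(g',\cdot)$.
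\item[(B2)] $B_{ijij}=g^\gamma b_{ij}(\cos\theta)$, with $b_{ij}$ bounded and positive almost everywhere.
\item[(B3)] There are $g_0,c>0$ such that $\int_{\Sf}B_r\dd\sigma\ge c$ for all $r$ and all $g\ge g_0$.
\end{enumerate}
We also assume that one of the following two bounds holds for all channels.
\begin{enumerate}[leftmargin=1.4cm]
\item[(B4)] $B_r\le C(1+g)^\gamma$.
\item[(B4$'$)] $B_r\le Cg'^{\beta}g^{-\alpha}$.
\end{enumerate}

\begin{remark}
Arbitrary activation energies are allowed. For $E_r=E_{\bar r}\ge\max\{E_i+E_j,E_h+E_k\}$, suitable multiples of $g^{-1}(\frac12m_{ij}g^2+E_i+E_j-E_r)_+^\beta$ satisfy (B1), (B3) and (B4). For $\gamma=1$ this is the line-of-centers model. The kernels of \cite{BT} with $\gamma>0$ satisfy (B1)--(B3) and (B4$'$). They satisfy (B4) if $\gamma=1$, and may be singular at $g=0$ otherwise.
\end{remark}

\head{Collision invariants and equilibria.} We abbreviate $\sum_r\int B_r(\cdots)\dd\sigma\dd v_*\dd v$ to $\int B(\cdots)$. By (B1) and $m_{ij}g\dd g=m_{hk}g'\dd g'$, the measure $\varkappa_i\varkappa_jB_r\dd\sigma\dd v_*\dd v$ is invariant under exchanging the two particles and under reversing the collision. Hence the symmetric bilinear operator $Q$ and its gain part satisfy
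\[
\int Q(f,\tilde f)\varphi=\frac12\int Bf\tilde f_*\,\Delta\varphi,\qquad \int Q^+(f,\tilde f)\varphi=\frac12\int Bf\tilde f_*(\varphi'+\varphi'_*).
\]
We have $Q(F,F)=Q^+(F,F)-\nu_FF$, where $\nu_f(z)=\sum_{j,h,k}\int B_rf_*\dd\sigma\dd v_*$.

The collision invariants form the space
\[
\cI=\{P(i,v)=A_i+m_iu\cdot v+A_0w\ :\ (A_1,\dots,A_N)\cdot\zeta_r=0\text{ for all }r\}.
\]
Two distributions \emph{have the same invariants} if their integrals against every $P\in\cI$ agree. An \emph{equilibrium} is a function $\mu_i=\varkappa_ie^{P(i,\cdot)}$ with $P\in\cI$ and $A_0<0$. It consists of Maxwellians with a common velocity and temperature, whose concentrations obey the mass action law. The measure $B\mu\mu_*$ has the two symmetries above. With $\psi=\log(F/\mu)$, the entropy and its production are
\[
H(F)=\int(F\psi-F+\mu),\qquad D(F)=\frac14\int B\mu\mu_*\big(e^{\psi'+\psi_*'}-e^{\psi+\psi_*}\big)\Delta\psi .
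\]

A set of species is \emph{generating} if every species can be obtained from it by successive reactions. Species that cannot be obtained from the initial ones never appear, by the uniqueness in Lemma~\ref{lem:cauchy}, and may be deleted from the network.

Let $F_0\ge0$ have finite energy, and suppose that the species present in $F_0$ are generating. Then exactly one equilibrium has the same invariants as $F_0$. Indeed, performing small amounts of successive reactions gives a vector of positive Maxwellians $\tilde F$ with the same invariants. The convex function $P\mapsto\int(\varkappa e^P-\tilde FP)$ is coercive on $\cI$, since $e^s-1-s\ge|s|-1$, and its minimizer gives $\mu$. Uniqueness follows from $\int(\mu-\tilde\mu)\log(\mu/\tilde\mu)=0$.

We fix $\mu$ from now on and rescale time so that $\int\mu=1$. The absence of boundary equilibria is expressed by the condition
\begin{enumerate}[leftmargin=1.4cm]
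\item[(NB)] Every nonnegative vector of $n(\mu)+\mathrm{Span}\{\zeta_r\}$ has generating support.
\end{enumerate}
It holds for the reaction of \cite{BT}, which conserves $n_i+n_h$ for $i\in\{1,2\}$ and $h\in\{3,4\}$. It fails already for $\mathcal S_1+\mathcal S_2\leftrightharpoons2\mathcal S_2$.

\section{Main results}

\head{Notations.} We denote by $X_q$ the space with norm $\|f\|_q=\int w^q|f|$, and set $\bar q=q+\gamma/2$. On the torus $\T^3=(\R/2\pi\mathbb Z)^3$ with normalized measure, $W_q$ is the space with norm $\|f\|_{W_q}=\sum_{\xi\in\mathbb Z^3}\|\hat f(\xi)\|_q$. Under (B4$'$) we put
\[
J(f)=\sup_{u\in\R^3}\int|v-u|^{-\beta}|f|,\qquad \varsigma=g^{-\alpha}\one_{g\le1}.
\]
The quantity $J(f)$ is finite for $f\in L^1\cap L^2$. Under (B4), all terms containing $J$ or $\varsigma$ are to be deleted. With $\vartheta=\gamma/\beta=1-\alpha/\beta$, we have in both cases
\begin{equation}\label{eq:B}
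B_r\le C(w+w_*)^{\gamma/2}+C\varsigma,\qquad \sup_u\int|v-u|^{-\alpha}|f|\le\|f\|_0^\vartheta J(f)^{1-\vartheta}.
\end{equation}
Moreover, $w$ and $w_*$ are comparable where $\varsigma\ne0$.

A \emph{homogeneous solution} is a nonnegative $F\in C(\R_+;X_1)$ such that $\int BFF_*$ is locally integrable in time, $\partial_tF=Q(F,F)$, and $\|F(t)\|_1$ is constant.

\head{Known results.} We use the following three facts. The first two concern one species with kernel $g^\gamma b(\cos\theta)$.

\begin{theorem}\label{th:known}
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Mouhot \cite{Mou1}.)} Suppose that $\inf_{\sigma_1,\sigma_2}\int\min\{b(\sigma_1\cdot\sigma),b(\sigma_2\cdot\sigma)\}\dd\sigma>0$, and let $M$ be a Maxwellian. Then $\int BMM_*(\Delta\psi)^2\ge c\int(1+|v|)^\gamma|\psi-\Pi_M\psi|^2M$, where $\Pi_M$ is the projection in $L^2(M)$ onto $\mathrm{Span}\{1,v,|v|^2\}$.
\item \textup{(Bouchut--Desvillettes \cite{BoD}.)} If $b$ is bounded, then $\|\nabla Q^+(f,f)\|_{L^2}\le C\|(1+|v|^2)f\|_{L^2}^2$.
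\item \textup{(Wei \cite{Wei}.)} Let $\cT$ be m-accretive in a Hilbert space, with $\|(\cT+\ii\tau)\psi\|\ge c\|\psi\|$ for all real $\tau$ and all $\psi$ in its domain. Then $\|e^{-t\cT}\|\le e^{\pi/2-ct}$.
\end{enumerate}
\end{theorem}

The hypothesis of (i) holds whenever $b>0$ almost everywhere.

\head{The spectral gap.} Let $\nu=\nu_\mu$, which is comparable to $w^{\gamma/2}$. Let $\cV=L^2(\nu\mu)$, and let $\Pi$ be the orthogonal projection onto $\cI$ in $L^2(\mu)$. The linearized operator $\mathcal L\psi=2Q(\mu,\mu\psi)/\mu$ has Dirichlet form and spectral gap
\[
\cE(\psi)=\frac14\int B\mu\mu_*|\Delta\psi|^2,\qquad \lambda=\inf_{\psi\in\cV\setminus\cI}\frac{\cE(\psi)}{\|\psi-\Pi\psi\|^2_{L^2(\mu)}}.
\]

\begin{lemma}\label{lem:gap}
We have $c\|\psi-\Pi\psi\|_\cV^2\le\cE(\psi)\le4\|\psi\|_\cV^2$ and $0<\lambda\le\operatorname{ess\,inf}\nu$.
\end{lemma}

\begin{proof}
The upper bound follows from the symmetries of $B\mu\mu_*$. For the lower bound we argue as in \cite{DJMZ,BD,BT}. Let $\Pi_0$ act as $\Pi_{\mu_i}$ on the $i$-th component. Theorem~\ref{th:known}(i) gives $\|\psi-\Pi_0\psi\|_\cV^2\le C\cE(\psi)$, hence $\cE(\Pi_0\psi)\le C\cE(\psi)$. On the finite-dimensional range of $\Pi_0$, the form $\cE$ vanishes exactly on $\cI$. Indeed, the elastic channels force common coefficients for $m_iv$ and $w$, and the other channels force $A\cdot\zeta_r=0$. This proves the lower bound.

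Next let $\psi=\one_\Omega$, where $\Omega$ is a set of small measure on which $\nu$ is close to its essential infimum. Then
\[
\cE(\psi)=-\int B\mu\mu_*\psi\Delta\psi\le\int\nu\mu\psi^2+\int B\mu\mu_*\psi\psi_* .
\]
The last term and $\|\Pi\psi\|^2_{L^2(\mu)}$ are $o(|\Omega|)$, so $\lambda\le\operatorname{ess\,inf}\nu$.
\end{proof}

\head{Statement of the results and strategy of the proof.}

\begin{theorem}\label{th:main}
Assume \textup{(B1)--(B3)} and either \textup{(B4)}, with an arbitrary network, or \textup{(B4$'$)} together with \textup{(NB)}. Let $q>1$, $0<a<\lambda$ and $K_0\ge1$. Let $F_0=F_0(z)\ge0$ have the same invariants as $\mu$, and suppose that
\[
H(F_0)+J(F_0)\le K_0,\qquad \{i:n_i(F_0)\ge1/K_0\}\text{ is generating}.
\]
Then there is a unique homogeneous solution with datum $F_0$, and
\begin{equation}\label{eq:main1}
\|F(t)-\mu\|_q\le Ce^{-at}\qquad(t\ge1).
\end{equation}
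If moreover $\|F_0\|_q\le K_0$, then
\begin{equation}\label{eq:main2}
\|F(t)-\mu\|_q\le Ce^{-at}\|F_0-\mu\|_q\qquad(t\ge0).
\end{equation}
The constant $C$ depends only on the model, $\mu$, $q$, $a$ and $K_0$. For $K_0$ large, \eqref{eq:main2} is false for every $a>\lambda$.
\end{theorem}

In particular, for the model of \cite{BT} with $\gamma>0$, the explicit lower bound on $\lambda$ found there yields a rate of convergence for data of any size. The bound on $C$ uses no compactness in infinite dimension, but we do not track its value.

\begin{theorem}\label{th:torus}
Assume \textup{(B1)--(B3)}. There is $a_1>0$, depending only on the model and $\mu$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume \textup{(B4)}, and let $G_0$ satisfy the hypotheses of \eqref{eq:main2}. There is $\delta_0>0$, depending only on the model, $\mu$, $q$ and $K_0$, such that the following holds for every $F_0\ge0$ with spatial average $G_0$ and $\|F_0-G_0\|_{W_q}\le\delta_0$. Equation \eqref{eq:BE} has a unique solution in $C(\R_+;W_q)\cap L^1_{\rm loc}(\R_+;W_{\bar q})$, this solution is nonnegative, and $\|F(t)-\mu\|_{W_q}\le Ce^{-a_1t}$.
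\item Assume \textup{(B4)} or \textup{(B4$'$)}. Let $F\ge0$ solve \eqref{eq:BE}, satisfy the entropy inequality, have the same global invariants as $\mu$, and obey $\sup_t\|w^4F(t)\|_{H^2(\T^3\times\R^3)}<\infty$. If \textup{(NB)} holds, or if $\inf_t\int n_i\dd x>0$ for all $i$, then $\|F(t)-\mu\|_{W_2}\le C_Fe^{-a_1t}$.
\end{enumerate}
\end{theorem}

Part (ii) is conditional, like the theorem of Desvillettes and Villani \cite{DV}, and $C_F$ is not constructive.

To prove Theorem~\ref{th:main}, we first show that no species dies out. This yields a pointwise lower bound on $F$. Following an idea of Desvillettes \cite{Des}, we may then apply the \emph{linear} gap inequality to $\log(F/\mu)$, so that the $H$-theorem brings $F$ close to $\mu$ in a bounded time. Finally, the factorization method of \cite{Mou2,GMM} transfers the gap from $L^2(\mu)$ to $X_q$.

\section{Proof of Theorem \ref{th:main}}

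The positive constants $c,C$ depend only on the quantities listed in the theorem.

\head{Preliminaries on the collision operator.} Define
\[
\Gamma_q(z,z_*)=\sum_{h,k}\int_{\Sf}B_r\,(w'^q+w_*'^q+w_*^q-w^q)\dd\sigma .
\]

\begin{lemma}\label{lem:coll}
For $q>1$, $R\ge1$, $\varphi\ge0$ and every channel $r$,
\begin{gather}
\Gamma_q\le-cw^{\bar q}+C\big(w^{\bar q-1}w_*+w_*^{\bar q}+\varsigma w^q\big),\label{eq:povzner}\\
\|Q(f,\tilde f)\|_q\le C\big(\|f\|_{\bar q}\|\tilde f\|_0+\|f\|_0\|\tilde f\|_{\bar q}+\|f\|_q\|\tilde f\|_0^\vartheta J(\tilde f)^{1-\vartheta}\big),\label{eq:bilinear}\\
\int_{g\le R}\int_{\Sf}B_r\big(\varphi(v')+\varphi(v_*')\big)\dd\sigma\dd v_*\le C_R\int_{|u-v|\le C_R}\frac{\varphi(u)}{|u-v|}\dd u.\label{eq:kernel}
\end{gather}
\end{lemma}

\begin{proof}
In every channel $w'^q+w_*'^q\le(w+w_*)^q$, so the bracket in $\Gamma_q$ is at most $C(w^{q-1}w_*+w_*^q)$. With \eqref{eq:B}, this gives \eqref{eq:povzner} without its negative term. To gain that term, consider the elastic channel with $\theta\in[\pi/3,2\pi/3]$. As $w/w_*\to\infty$, the ratio $w_*'/(w+w_*)$ tends uniformly to $2m_im_j(1-\cos\theta)/(m_i+m_j)^2$, which stays in a compact subset of $(0,1)$. Hence, for $w\ge R_0w_*$ with $R_0$ large, these angles satisfy $w'^q+w_*'^q\le(1-c)(w+w_*)^q$ and gain $-cw^{\bar q}$. For $w<R_0w_*$ we simply use $w^{\bar q}\le R_0w^{\bar q-1}w_*$.

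Estimate \eqref{eq:bilinear} follows from \eqref{eq:B} and the weak formulation.

For \eqref{eq:kernel}, write $v_*=v-g\omega$ with $\omega\in\Sf$. Both $v'-v$ and $v_*'-v$ have the form $-\rho_1\omega\pm\rho_2\sigma$, with $\rho_1$ proportional to $g$ and $\rho_2$ to $g'$. For independent uniform $\omega$ and $\sigma$, such a vector has density at most $(8\pi\rho_1\rho_2|u|)^{-1}$. It remains to note that $g(1+g^{-\alpha})/g'$ is integrable on the part of $[0,R]$ where $g'$ is defined.
\end{proof}

\begin{lemma}\label{lem:cauchy}
There is a unique homogeneous solution with datum $F_0$. It conserves the invariants and satisfies, for all $q>1$,
\begin{gather}
H(F(t))+\int_0^tD(F)\le H(F_0),\qquad J(F(t))\le C,\qquad cw^{\gamma/2}\le\nu_F\le Cw^{\gamma/2},\label{eq:basic}\\
\|F(t)\|_q\le C_q\big(1+t^{-2(q-1)/\gamma}\big),\qquad \|F(T)\|_q+\int_0^T\|F\|_{\bar q}\le C_q(1+T)\|F_0\|_q.\label{eq:moments}
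\end{gather}
\end{lemma}

\begin{proof}
We first derive the estimates for a solution that satisfies the entropy inequality and whose moments and $J$ are locally bounded. The bounds on entropy and energy prevent concentration and escape of mass. Hence $\nu_F\ge c\int g^\gamma F_*\ge cw^{\gamma/2}$.

Under (B4$'$), the bound $\int_{\Sf}|v'-u|^{-\beta}\dd\sigma\le Cg'^{-\beta}$ gives
\[
\int|v-u|^{-\beta}Q^+(F,F)\le C\iint g^{-\alpha}FF_*\le CJ(F)^{1-\vartheta}.
\]
Therefore $J(F(t))\le K_0+C\int_0^te^{-c(t-s)}J(F(s))^{1-\vartheta}\dd s$, and $J(F)$ is bounded because $\vartheta>0$. The upper bound on $\nu_F$ follows from \eqref{eq:B}.

By symmetry and \eqref{eq:povzner},
\[
\frac{\mathrm d}{\mathrm dt}\|F\|_q\le\iint_{w\ge w_*}\Gamma_qFF_*\le-c\|F\|_{\bar q}+C\|F\|_q .
\]
H\"older's inequality and the conservation of energy give $\|F\|_{\bar q}\ge c\|F\|_q^{1+\gamma/(2q-2)}$, and \eqref{eq:moments} follows.

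Existence is obtained by Arkeryd's scheme \cite{Ark1}. Suppose first that $F_0$ has all moments. Multiply the kernels by the indicator of $\{w+w_*\le L,\ \min(g,g')\ge1/L\}$, which preserves (B1). The truncated problem has a global nonnegative solution that satisfies the conservation laws and the entropy inequality. The computations above, without their negative terms, bound $J$ and all moments locally in time, uniformly in $L$. A subsequence therefore converges weakly in $L^1$ at each time, and so does $FF_*$. We pass to the limit in the equation and, by convexity, in the entropy inequality. For general $F_0$, we apply the same compactness to the solutions with data $F_0\one_{|v|\le L}$. The bounds \eqref{eq:moments} preserve the energy for $t>0$, which together with continuity in $X_0$ gives continuity in $X_1$.

For uniqueness we adapt \cite{MW,LM1}. Let $G$ be the solution just constructed, $F$ any other, and $f=G-F$. For $p\in\{0,1\}$, conservation gives $\|f\|_p=2\|f_+\|_p$. Test the equation for $f$ against $w^p\one_{f>0}$, first truncating $w$. In the gain term use $GG_*-FF_*\le f_+G_*+G(f_*)_+$. In the loss term use $GG_*-FF_*=fG_*+Ff_*$, and $F\le G$ where $f>0$. The terms $w^pf_+G_*$ cancel, and for $t>0$
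\[
\frac{\mathrm d}{\mathrm dt}\|f_+\|_p\le2\int Bw^pG|f_*| .
\]
The right-hand side is at most $C\|f\|_1$ for $p=0$. For $p=1$ it is at most $C(1+1/t)\|f\|_0+C\|f\|_1$, by \eqref{eq:moments}. Thus $y(t)=\sup_{[0,t]}\|f\|_1$ satisfies $\|f(t)\|_0\le Cty(t)$, and then $y(t)\le C\int_0^t(1+s)y(s)\dd s$. Hence $y=0$.
\end{proof}

We shall often use the consequence
\begin{equation}\label{eq:duhamel}
F(t)\ge e^{-C(t-s)w^{\gamma/2}}F(s)+\int_s^te^{-C(t-t')w^{\gamma/2}}Q^+(F,F)(t')\dd t'.
\end{equation}

The proof now proceeds in six steps. \textbf{Step 1} turns a lower bound on a concentration into a pointwise lower bound. \textbf{Step 2} compares the reactive fluxes with mass action, and \textbf{Step 3} deduces that all concentrations stay positive. \textbf{Step 4} controls the distance to $\mu$ by the entropy production. \textbf{Step 5} treats the linearized flow, and \textbf{Step 6} combines the estimates.

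\head{Step 1 -- Pointwise lower bounds.} The next lemma follows the scheme of Pulvirenti and Wennberg \cite{PW}. Its constants also depend on $\eta$.

\begin{lemma}\label{lem:lower}
Let $t_0\ge0$ and $\eta>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n_i(t_0)\ge\eta$, then $F_i(t,v)\ge ce^{-C|v|^4}$ for $t\in[t_0+1,t_0+2]$.
\item If $\{i:n_i(t_0)\ge\eta\}$ is generating, then $\min_in_i\ge c$ on $[t_0+2N,t_0+2N+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $t_0=0$. We retain only the gain term $Q_{ii}^+$ of the channel $(i,i,i,i)$, and write $Q_{ii}^+[\Omega]$ for $Q_{ii}^+(\one_\Omega,\one_\Omega)$. Let $U$ be the open unit ball. By Fatou's lemma, $Q_{ii}^+[U]$ is lower semicontinuous. It is positive for $|v|<\sqrt2$, because the open set of $(v_*,\sigma)$ with $v',v_*'\in U$ is then nonempty. By translation and scaling,
\begin{equation}\label{eq:spread}
Q_{ii}^+[u+\rho U]\ge c\rho^{3+\gamma}\quad\text{on }u+\tfrac54\rho U.
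\end{equation}

The bounds on entropy and energy give a set $\Omega\subset CU$ with $|\Omega|\ge c$ on which $F_i(0)\ge c$. By \eqref{eq:duhamel}, $F_i\ge cf$ on $[\frac14,2]$, where $f=Q_{ii}^+[\Omega]$. This function is bounded and supported in a fixed ball, $\int f\ge c$, and $\|\nabla f\|_{L^2}\le C$ by Theorem~\ref{th:known}(ii).

Tile $\R^3$ by cubes of side $2\rho\le1$. The cubes on which the mean of $f$ exceeds some $2c_1$ have total volume at least $c$, with $c_1$ and $c$ independent of $\rho$. By Poincar\'e's inequality, $f$ differs from its mean by more than $c_1$ on a set of measure at most $C\rho^2$. So there is a ball $u+\rho U$, with $|u|\le C$, such that $f\ge c_1$ on a subset $\Omega'$ whose complement in the ball has relative measure at most $C\rho^2$. By \eqref{eq:spread} and \eqref{eq:kernel}, after scaling,
\[
Q_{ii}^+[\Omega']\ge\rho^{3+\gamma}(c-C\rho^{4/3})\quad\text{on }u+\rho U.
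\]
Fix $\rho$ small. Then $F_i\ge d_0>0$ on $u+\rho U$ for $t\in[\frac12,2]$.

Suppose that $F_i\ge d_l$ on $u+(5/4)^l\rho U$ for $t\in[1-2^{-l-1},2]$. Use \eqref{eq:spread} and \eqref{eq:duhamel} on intervals of length $2^{-l-2}$. The exponential factor is bounded below, since $5/4<2$. We obtain the same statement for $l+1$, with $d_{l+1}=c2^{-l}d_l^2$. Hence $d_l\ge e^{-C2^l}$, and (i) follows from $(5/4)^4>2$.

(ii) By \eqref{eq:duhamel} and the energy bound, a concentration that is bounded below at some time remains so for a bounded time. Suppose that $n_h,n_k\ge\eta$ at time $s$ and that $(h,k,i,j)$ is a channel. By (i) and (B3), particles of species $i$ with bounded velocity are produced at a rate at least $c$ during $[s+1,s+2]$. Hence $n_i(s+2)\ge c$, and likewise $n_j(s+2)\ge c$. After at most $N$ such stages, every species has been reached.
\end{proof}

\head{Step 2 -- Approximate mass action.} For $r=(i,j,h,k)$ define the flux
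\[
\Phi_r(t)=\int_{\R^6\times\Sf}B_rF_i(t,v)F_j(t,v_*)\dd\sigma\dd v_*\dd v .
\]
The concentrations satisfy
\begin{equation}\label{eq:ndot}
\dot n_i=\sum_{j,h,k}(\Phi_{hkij}-\Phi_{ijhk}),\qquad \dot n=\frac14\sum_r(\Phi_r-\Phi_{\bar r})\zeta_r .
\end{equation}

\begin{lemma}\label{lem:flux}
Assume \textup{(B4)}. For each $\delta>0$ there is $\eps_0>0$ with the following property. If $\eps\le\eps_0$, $T\ge3$ and $\min_in_i\ge\eps$ on $[T-1,T]$, then for every channel $r=(i,j,h,k)$,
\[
\eps^\delta n_i(T)n_j(T)\le\Phi_r(T)\le\eps^{-\delta}n_i(T)n_j(T).
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\eps^{-\delta/2^{N+1}}$. All times below lie in $[T-1,T]$, and $c,C$ do not depend on $\eps$.

\emph{Upper bound.} By \eqref{eq:moments} with $q$ large, the integral of $w^{\gamma/2}F$ over $\{w^{\gamma/2}>\Lambda\}$ is at most $\eps/2$ when $\eps$ is small. So at least half of the mass of each species lies in $\{w^{\gamma/2}\le\Lambda\}$, and $\int w^{\gamma/2}F_i\dd v\le2\Lambda n_i$. Therefore
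\begin{equation}\label{eq:up}
\Phi_{ijhk}\le C\Lambda n_in_j,\qquad \dot n_i\ge\Phi_{hkij}-C\Lambda n_i .
\end{equation}
This gives the upper bound of the lemma. It also shows that
\begin{equation}\label{eq:mono}
n_i(s)\le Cn_i(t)\qquad\text{for }0\le t-s\le1/\Lambda .
\end{equation}

\emph{A delayed lower bound.} We claim that
\begin{equation}\label{eq:delay}
\Phi_{ijhk}(t)\ge c\tau\,n_i(t-\tau)\,n_j(t)\qquad\text{for }0<\tau\le1/\Lambda .
\end{equation}
Let $s\in[t-\tau,t]$. By \eqref{eq:duhamel}, the mass of $F_i(s)$ in $\{w^{\gamma/2}\le\Lambda\}$ is at least $cn_i(t-\tau)$. Some species $l$ has $n_l(s-1)\ge1/N$. So, by Lemma~\ref{lem:lower}, $F_l(s)\ge c$ on $\{|v_*|\le2R\}$ for any fixed $R$. Whatever $v$ is, a fixed proportion of this ball satisfies $|v-v_*|\ge R$.

For such a pair, the elastic channel $(i,l,i,l)$ sends $v'$ onto a sphere of radius at least $m_lR/(m_i+m_l)$. A ball of radius $g_0$ covers a proportion $O(R^{-2})$ of that sphere. Since $b_{il}$ is bounded and has positive integral, we can fix $R$ so that
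\[
\int_{\Sf}B_{ilil}\one_{|v'-u|\ge g_0}\dd\sigma\ge c\qquad\text{for all }u\in\R^3 .
\]
Moreover $w'^{\gamma/2}\le C\Lambda$. A second use of \eqref{eq:duhamel} gives
\[
\int_{|v-u|\ge g_0}F_i(t,v)\dd v\ge c\tau\,n_i(t-\tau)\qquad\text{for all }u\in\R^3 .
\]
Take $u=v_*$, integrate against $F_j(t,v_*)$ and use (B3). This proves \eqref{eq:delay}.

\emph{A backward Harnack inequality.} To remove the delay, we must exclude sudden bursts of a concentration. Number the species so that $n_1(T)\ge\dots\ge n_N(T)$, and set $\tau_i=4^{-i}c_0/\Lambda$, with $c_0$ small. We prove by induction on $i$ that
\begin{equation}\label{eq:harnack}
n_i(s)\ge c\Lambda^{2-2^{i+1}}n_i(T)\qquad\text{for }s\in[T-\tau_i,T].
\end{equation}
By \eqref{eq:mono}, it suffices to treat $s=T-\tau_i$. There is nothing to prove if $n_i(T-\tau_i)\ge n_i(T)/2$. Otherwise, by \eqref{eq:ndot}, \eqref{eq:up} and \eqref{eq:mono}, some channel $(h,k,i,j)$ satisfies
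\[
\tfrac12n_i(T)\le C\tau_i\Lambda\,n_h(T)n_k(T)\le\tfrac14n_h(T)n_k(T),
\]
where the last inequality fixes $c_0$. All concentrations are at most $1$, so $n_h(T),n_k(T)\ge2n_i(T)$. Thus $h,k<i$; in particular this case cannot occur for $i=1$. The induction hypothesis applies to $n_h$ and $n_k$ on $[T-4\tau_i,T]$. By \eqref{eq:up}, and \eqref{eq:delay} with $\tau=\tau_i$,
\[
n_i(T-\tau_i)\ge c\int_{T-2\tau_i}^{T-\tau_i}\Phi_{hkij}\dd s\ge c\tau_i^2\Lambda^{2(2-2^i)}n_h(T)n_k(T)\ge c\Lambda^{2-2^{i+1}}n_i(T).
\]
This proves \eqref{eq:harnack}.

Finally, \eqref{eq:delay} with $\tau=\tau_N$ and \eqref{eq:harnack} give $\Phi_r(T)\ge c\Lambda\,\eps^\delta n_i(T)n_j(T)$. For small $\eps$ we have $c\Lambda\ge1$.
\end{proof}

\head{Step 3 -- Persistence of the species.} We write $\eps^p=(\eps^{p_1},\dots,\eps^{p_N})$. The next lemma, and its use to trap a trajectory, are due to \cite{OAI}. For completeness we include a version of that proof, shortened by ordering the coordinates.

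\begin{lemma}[\cite{OAI}]\label{lem:barrier}
Let $\rho:[0,1]^N\to(0,\infty)$ be any function. There are a finite nonempty set $Y\subset[0,1]^N$ and real offsets $\kappa_y(\eps)$ with the following property. For all small $\eps$ and all $p\in[0,1]^N$, every $y\in Y$ that minimizes $y\cdot\eps^p+\kappa_y(\eps)$ satisfies $|p-y|_\infty<\rho(y)$.
\end{lemma}

\begin{proof}
Decreasing $\rho$, we may assume that it is invariant under permutations. It then suffices to treat nondecreasing $p$ and $y$. Indeed, if we add all permutations of each $y$ with the same offset, the rearrangement inequality shows that one permutation sorts both $p$ and a given minimizer.

We prove the following statement by induction on $d$, the case $d=0$ being trivial. Let $t\in[0,1]$, and let $\rho$ be a positive function on $\{t\le y_1\le\dots\le y_d\le1\}$. Then there are $\delta>0$ and a finite family in this set such that:
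\begin{itemize}
\item it contains $(t,\dots,t)$ with offset $0$, and all offsets are $O(\eps^{t+\delta})$;
\item the conclusion holds for all nondecreasing $p\in[t-\delta,1]^d$.
\end{itemize}

For $s\in[t,1]$, apply the statement in dimension $d-1$ to $s$ and $\rho(s,\cdot)$, and prepend the coordinate $s$. This gives a family $Y_s$ and a number $\delta_s$, which we decrease so that $\delta_s<\rho$ on $Y_s$. At $n=\eps^p$, the minimum over $Y_s$ equals $s|n|_1+O(\eps^{s+\delta_s})$.

Let $I_s=(s-\delta_s/2,s+\delta_s/2)$. There is a chain
\[
t=s_0<u_1<s_1<\dots<u_L<s_L=1,\qquad u_l\in I_{s_{l-1}}\cap I_{s_l},
\]
because the supremum of the points reachable from $t$ by such chains is reachable and cannot be less than $1$. Take the union of the $Y_{s_l}$, lowering the offsets of $Y_{s_l}$ by $\eps^{u_1}+\dots+\eps^{u_l}$. If $V_l$ is the resulting minimum over $Y_{s_l}$, then uniformly in $p$,
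\[
V_l-V_{l-1}=(s_l-s_{l-1})|n|_1-(1+o(1))\eps^{u_l}.
\]
Since $\eps^{p_1}\le|n|_1\le d\eps^{p_1}$, minimality of $V_l$ forces $p_1\ge u_l-o(1)$ if $l>0$, and $p_1\le u_{l+1}+o(1)$ if $l<L$. Choose $\delta<\min\{\delta_t,u_1-t\}$, omitting the second term if $L=0$. Then $|p_1-s_l|<\delta_{s_l}$ for small $\eps$, and the induction hypothesis controls the other coordinates. All offsets are $O(\eps^{t+\delta})$, as required.
\end{proof}

We now prove that
\begin{equation}\label{eq:persist}
\min_in_i(t)\ge c\qquad\text{for all }t\ge2N .
\end{equation}
Under (NB), compactness of the stoichiometric class gives $\eta>0$ such that $\{i:n_i(t)\ge\eta\}$ is generating at every time. Then \eqref{eq:persist} follows from Lemma~\ref{lem:lower}(ii).

Under (B4), let $\rho(y)$ be the smallest nonzero number among $\frac12$, $\frac12|y|_\infty$ and the $\frac18|y\cdot\zeta_r|$. Take $Y$ from Lemma~\ref{lem:barrier}, and then $\delta>0$ such that $4\delta\le|y\cdot\zeta_r|$ whenever $y\in Y$ and $y\cdot\zeta_r\neq0$. Set
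\[
\Psi(n)=\min_{y\in Y}\big(y\cdot n+\kappa_y(\eps)\big),
\]
and call the minimizers \emph{active}. By Lemma~\ref{lem:lower}(ii), $\min_in_i\ge c$ on $[t_*-1,t_*]$, where $t_*=2N+1$. Thus $n(t_*)=\eps^p$ with $|p|_\infty\le C/|\log\eps|$. An active $y\ne0$ would require $|p|_\infty>|y|_\infty/2$. We can therefore fix $\eps<c$ so small that Lemmas~\ref{lem:flux} and~\ref{lem:barrier} apply and only $y=0$ is active at $n(t_*)$. Hence $\Psi(n(t_*))=\kappa_0(\eps)=\max\Psi$.

Suppose that $\min_in_i$ reaches $\eps$ at a first time $T>t_*$. Let $t\in[t_*,T]$, write $n(t)=\eps^p$, and let $y$ be active. If $y\cdot\zeta_r>0$, then $p\cdot\zeta_r\ge y\cdot\zeta_r/2\ge2\delta$, because $|\zeta_r|_1\le4$. Lemma~\ref{lem:flux} gives
\[
\Phi_{\bar r}\le\eps^{-\delta}n_hn_k=\eps^{p\cdot\zeta_r-\delta}n_in_j\le\eps^\delta n_in_j\le\Phi_r .
\]
If $y\cdot\zeta_r<0$, the same argument applies to $\bar r$. By \eqref{eq:ndot}, $y\cdot\dot n\ge0$ for every active $y$. So $\Psi(n(t))$ is nondecreasing, and $y=0$ is still active at time $T$. This forces $|p|_\infty<\frac12$, whereas some $p_i$ equals $1$. The contradiction proves \eqref{eq:persist}.

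\head{Step 4 -- Entropy production and distance to equilibrium.} Let $t\ge t_*$ and $\psi=\log(F(t)/\mu)$. By \eqref{eq:persist} and Lemma~\ref{lem:lower}(i), $\psi\ge-C(1+|v|^4)$. Also $\psi_+^4\le CF/\mu$. Hence $\int\nu\mu\psi^4\le C$.

Let $K_1\ge1$. Where the four values of $\psi$ exceed $-K_1$, the integrand of $D$ is at least $e^{-2K_1}$ times that of $\cE(\psi)$. The remaining collisions have $B\mu\mu_*$-measure at most $CK_1^{-4}$. By the Cauchy--Schwarz inequality, they contribute at most $CK_1^{-2}$ to $\cE(\psi)$. With $P=\Pi\psi$, the spectral gap gives
\begin{equation}\label{eq:log}
\lambda\|\psi-P\|^2_{L^2(\mu)}\le\cE(\psi)\le e^{2K_1}D(F)+CK_1^{-2},\qquad |P|\le Cw .
\end{equation}

Write $[s]_K=\max\{-K,\min\{s,K\}\}$ for $K\ge1$. Since $|F-\mu|/(F+\mu)=|\tanh(\psi/2)|\le|[\psi]_K|$ and $\int(F-\mu)P=0$,
\[
\tfrac12\|F-\mu\|_0^2\le\int(F-\mu)[\psi]_K=\int(F-\mu)\big([\psi]_K-[P]_K\big)+\int(F-\mu)\big([P]_K-P\big).
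\]
The last integral is at most $K^{-1}\int(F+\mu)P^2\le C/K$, by \eqref{eq:moments}. In the previous one, the region $\{\psi>K^2\}$ contributes at most $2K^{-1}\int F\psi_+\le C/K$. Elsewhere $|F-\mu|\le e^{K^2}\mu$. Therefore
\[
\|F-\mu\|_0^2\le C/K+2e^{K^2}\|\psi-P\|_{L^2(\mu)}.
\]
Choosing first $K$ and then $K_1$ in \eqref{eq:log}, we see that $\|F-\mu\|_0$ is as small as we wish when $D(F)$ is small enough. Now $\int_0^\infty D(F)\le K_0$, and $\|f\|_q^2\le\|f\|_0\|f\|_{2q}$. Thus, for each $\delta>0$,
\begin{equation}\label{eq:entry}
\|F(t_1)-\mu\|_q\le\delta\quad\text{for some }t_1\in[t_*,C_\delta].
\end{equation}

\head{Step 5 -- The linearized flow.} We keep a Fourier variable $\xi\in\mathbb Z^3$, which is needed only in Section~5. Consider
\begin{equation}\label{eq:lin}
\partial_tf+\ii(\xi\cdot v)f=2Q(G,f)+S,\qquad f(0)=f_0,
\end{equation}
and set
\[
\cN_{a,T}(f)=\sup_{t\le T}e^{at}\|f(t)\|_q+\int_0^Te^{at}\|f(t)\|_{\bar q}\dd t .
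\]

\begin{lemma}\label{lem:linear}
Let $f_0\in X_q$ and $S\in L^1_{\rm loc}(\R_+;X_q)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $G$ be $\mu$, a solution from Lemma~\ref{lem:cauchy} with $\|G(0)\|_q\le K_0$, or the average of these two. Then \eqref{eq:lin} has a unique solution in $C(\R_+;X_q)\cap L^1_{\rm loc}(\R_+;X_{\bar q})$, and
\[
\cN_{0,T}(f)\le C_T\Big(\|f_0\|_q+\int_0^T\|S\|_q\Big).
\]
\item Let $G=\mu$. There is $\lambda_1\in(0,\lambda]$, depending only on the model and $\mu$, such that for all $T$
\begin{equation}\label{eq:decay}
\cN_{a,T}(f)\le C\Big(\|f_0\|_q+\int_0^Te^{at}\|S\|_q\Big)
\end{equation}
in each of two cases: $\xi\neq0$ and $0<a<\lambda_1$; or $\xi=0$, $0<a<\lambda$, and $f_0$ and $S$ integrate to zero against $\cI$.
\end{enumerate}
The constants do not depend on $\xi$.
\end{lemma}

\begin{proof}
We start with an observation. Let $\ell(t)$ be locally integrable with $\nu_G+\ell\ge0$, and let $\cK(t)$ be linear with
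\begin{equation}\label{eq:small}
\|\cK f\|_q\le(1-c_0)\|(\nu_G+\ell)f\|_q .
\end{equation}
Put $e_\ell(t)=\exp(-\int_0^t\ell)$. The solution of $\partial_tf+(\nu_G+\ii\xi\cdot v)f=\cK\tilde f+S$ satisfies
\[
e_\ell(T)\|f(T)\|_q+\int_0^Te_\ell\|(\nu_G+\ell)f\|_q\le\|f_0\|_q+\int_0^Te_\ell\big(\|\cK\tilde f\|_q+\|S\|_q\big).
\]
So $\tilde f\mapsto f$ is a contraction for the time-integrated norm on the left. Its fixed point satisfies the same estimate without the term $\cK\tilde f$, and with a factor $c_0$ in front of the left-hand integral.

(i) Write $2Q(G,f)=\cK_Gf-\nu_Gf$, so that $\int(\cK_Gf)\varphi=\int BfG_*(\varphi'+\varphi_*'-\varphi_*)$. By \eqref{eq:povzner},
\begin{equation}\label{eq:KG}
\sum_{j,h,k}\int B_rG_*(w'^q+w_*'^q+w_*^q)\dd\sigma\dd v_*\le\big(\nu_G-cw^{\gamma/2}+C\|G\|_{\bar q}\big)w^q .
\end{equation}
Since $\nu_G\le Cw^{\gamma/2}$, condition \eqref{eq:small} holds for $\cK_G$ with $\ell=2C\|G\|_{\bar q}$. This function is locally integrable by \eqref{eq:moments}, and (i) follows.

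(ii) \emph{Decay in $L^2(\mu)$.} Norms without a subscript are those of $L^2(\mu)$. Let $\cT_\xi=\ii\xi\cdot v-\mathcal L$, with domain $\{\psi\in\cV:\cT_\xi\psi\in L^2(\mu)\}$. For $\psi$ in this domain, $(\xi\cdot v)\psi$ belongs to the dual of $\cV$, so $\mathrm{Re}\langle\cT_\xi\psi,\psi\rangle=\cE(\psi)$. By Lemma~\ref{lem:gap}, $\|\psi\|^2+\cE(\psi)$ is coercive on $\cV$. The Lax--Milgram theorem with $v$ truncated, followed by a weak limit, shows that $1+\cT_\xi$ is onto. Thus $\cT_\xi$ is m-accretive. The operator $\cT_0$ is self-adjoint, and $\|e^{-t\cT_0}(1-\Pi)\|\le e^{-\lambda t}$.

Let $\xi\ne0$ and $(\cT_\xi+\ii\tau)\psi=\varphi$, and put $P=\Pi\psi$. Then
\[
\lambda\|\psi-P\|^2\le\cE(\psi)\le\|\varphi\|\|\psi\| .
\]
Set $R=(\tau^2+|\xi|^2)^{1/2}\ge1$ and $\omega=(\tau+\xi\cdot v)/R$. Testing the equation against $\omega P$ gives
\[
R\|\omega P\|^2\le R\|\psi-P\|\|\omega^2P\|+\cE(\psi)^{1/2}\cE(\omega P)^{1/2}+\|\varphi\|\|\omega P\| .
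\]
The nonzero affine functions $\omega$ form a compact family, and $\cI$ is a finite-dimensional space of polynomials. Hence $\|\omega P\|\ge c\|P\|$, while $\|\omega P\|$, $\|\omega^2P\|$ and $\cE(\omega P)^{1/2}$ are at most $C\|P\|$. It follows that $\|P\|\le C(\cE(\psi)^{1/2}+\|\varphi\|)$, and then that $\|\psi\|\le C\|\varphi\|$. Theorem~\ref{th:known}(iii) gives $\|e^{-t\cT_\xi}\|\le e^{\pi/2-\lambda_1t}$, uniformly in $\xi\ne0$.

\emph{Transfer to $X_q$.} Define $\mathcal A$ by
\[
\int(\mathcal Af)\varphi=\int B\,\one_{w\le R_1}\one_{w_*\le R_2}\,f\mu_*(\varphi'+\varphi_*'-\varphi_*).
\]
The function $\mathcal Af$ is supported in $\{w\le R_1+R_2\}$. The functions $|u|^{-1}$ and $|u|^{-\alpha}$ are locally square integrable, so \eqref{eq:kernel} gives $\|\mathcal Af/\mu\|\le C\|f\|_0$.

By Lemma~\ref{lem:gap}, $\nu-a\ge cw^{\gamma/2}$. We claim that $\cK=\cK_\mu-\mathcal A$ satisfies \eqref{eq:small} with $\ell=-a$. For the part of $f$ in $\{w>R_1\}$, this follows from \eqref{eq:KG} if $R_1$ is large. For the part in $\{w\le R_1\}$, only partners with $w_*>R_2$ remain, and their contribution is small if $R_2$ is large.

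Let $f_1$ solve $\partial_tf_1+(\nu+\ii\xi\cdot v)f_1=\cK f_1+S$ with datum $f_0$. By the initial observation, $f_1$ satisfies \eqref{eq:decay}. By uniqueness,
\[
f=f_1+\mu\psi,\qquad \psi(t)=\int_0^te^{-(t-s)\cT_\xi}\big(\mathcal Af_1(s)/\mu\big)\dd s .
\]
Since $\|\mu\psi\|_{\bar q}\le C\|\psi\|$, the decay in $L^2(\mu)$ gives $\cN_{a,T}(\mu\psi)\le C\cN_{a,T}(f_1)$ for $\xi\neq0$. For $\xi=0$, the same argument controls $(1-\Pi)\psi$. In that case $f(t)$ integrates to zero against $\cI$, so $\|\Pi\psi\|\le C\|f_1\|_q$. This proves \eqref{eq:decay}.
\end{proof}

\head{Step 6 -- Combining the estimates.} The difference $f=F-\mu$ solves \eqref{eq:lin} with $\xi=0$, $G=\mu$ and $S=Q(f,f)$. Both $f$ and $S$ integrate to zero against $\cI$. By \eqref{eq:bilinear} and \eqref{eq:basic},
\begin{equation}\label{eq:quad}
\|Q(f,f)\|_q\le C\|f\|_q^\vartheta\|f\|_{\bar q}\qquad\text{when }\|f\|_q\le1 .
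\end{equation}
Apply \eqref{eq:decay} from the time $t_1$ of \eqref{eq:entry}. As long as $\|f\|_q$ stays below a small constant, the source is absorbed by the left-hand side. If $\delta$ is small, a continuity argument gives
\[
\|f(t)\|_q\le Ce^{-a(t-t_1)}\|f(t_1)\|_q\qquad(t\ge t_1).
\]
Since $t_1\le C$, this and \eqref{eq:moments} prove \eqref{eq:main1}. The function $f$ also solves \eqref{eq:lin} with $G=(F+\mu)/2$ and $S=0$. If $\|F_0\|_q\le K_0$, Lemma~\ref{lem:linear}(i) then gives $\cN_{0,t_1}(f)\le C\|f(0)\|_q$, and \eqref{eq:main2} follows.

Finally, suppose that \eqref{eq:main2} holds with some rate $a$, and that $K_0$ is large. Take $F_0=\mu(1+\eps\psi)$, with $\psi$ bounded and orthogonal to $\cI$. By Lemma~\ref{lem:linear}(i) and \eqref{eq:quad}, $f(t)/\eps\to\mu e^{t\mathcal L}\psi$ in $X_q$ as $\eps\to0$. Hence $\langle e^{t\mathcal L}\psi,\psi\rangle_{L^2(\mu)}\le C_\psi e^{-at}$, so the spectral measure of $\psi$ for $-\mathcal L$ is supported in $[a,\infty)$. Such functions $\psi$ are dense in $\cI^\perp$, whence $a\le\lambda$. This completes the proof of Theorem~\ref{th:main}. \qed

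\section{Proof of Theorem \ref{th:torus}}

Fix $a_1\in(0,\lambda_1)$. We work mode by mode in the Wiener algebra, as in \cite{DLSS}. Denote by $\cN^W_T$ the norm $\cN_{a_1,T}$ with $X_q,X_{\bar q}$ replaced by $W_q,W_{\bar q}$.

\head{Weakly inhomogeneous data.} Let $G$ be the homogeneous solution with datum $G_0$. Then $f=F-G$ must solve
\[
\partial_tf+v\cdot\nabla_xf=2Q(G,f)+Q(f,f).
\]
We first note that \eqref{eq:decay} holds, with $a=a_1$, for this time-dependent $G$. On an interval $[0,T_0]$ it follows from Lemma~\ref{lem:linear}(i). After $T_0$, we use Lemma~\ref{lem:linear}(ii) with the additional source $2Q(G-\mu,f)$. Its norm in $X_q$ is at most $C\|G-\mu\|_{\bar q}\|f\|_{\bar q}$, so by \eqref{eq:main1} it is absorbed when $T_0$ is large.

Now sum over $\xi$. The zero modes of $f(0)$ and of $Q(f,f)$ integrate to zero against $\cI$, and \eqref{eq:bilinear} gives
\[
\int_0^Te^{a_1t}\|Q(f,\tilde f)\|_{W_q}\dd t\le C\cN_T^W(f)\,\cN_T^W(\tilde f).
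\]
For small $\delta_0$, the contraction principle yields a solution with $\cN^W_\infty(f)\le C\delta_0$. Any solution in the stated class satisfies $\cN_T^W\le C\delta_0+C(\cN_T^W)^2$. By continuity it stays in the ball of contraction, which proves uniqueness. The decay of $F-\mu$ follows from that of $f$ and from \eqref{eq:main2}.

To prove nonnegativity, write $F=F_+-F_-$. Then
\[
(\partial_t+v\cdot\nabla_x)F_-\le2Q^+(F_+,F_-)-\nu_{F_+}F_-+\nu_{F_-}F_- .
\]
At each $(t,x)$ we have $F_-\le|f|$ and $\|F_+\|_0\ge\frac12$, so $\nu_{F_-}\le C\delta_0w^{\gamma/2}$. Multiply by $w^q$ and integrate. For small $\delta_0$, the negative term in \eqref{eq:povzner} absorbs the last term, and
\[
\frac{\mathrm d}{\mathrm dt}\int_{\T^3}\|F_-\|_q\dd x\le C\|F\|_{W_{\bar q}}\int_{\T^3}\|F_-\|_q\dd x .
\]
Gronwall's lemma gives $F_-=0$. This proves (i).

\head{Uniformly regular solutions.} By the Cauchy--Schwarz inequality and Rellich's theorem, the orbit of $F$ is relatively compact in $W_3$, and $\sum_\xi J(\hat F(t,\xi))$ is bounded. Also $\partial_tF$ is bounded in $L^1$. So, along some sequence $t_l\to\infty$, the translates $F(t_l+\cdot)$ converge in $W_3$, locally uniformly on $\R$, to a function $F^\infty$. The entropy inequality and Fatou's lemma give $D(F^\infty)=0$. Hence $Q(F^\infty,F^\infty)=0$ and
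\[
\hat F^\infty(t,\xi)=e^{-\ii t\xi\cdot v}\hat F^\infty(0,\xi).
\]
For $\xi\neq0$, this function has constant norm, tends weakly to zero as $t\to\infty$, and stays in a compact subset of $X_0$. It therefore vanishes, and $F^\infty$ is independent of $(t,x)$.

Since $D(F^\infty)=0$, each component of $F^\infty$ is zero or a Maxwellian, and the set of species present is closed under the reactions. Under either hypothesis of (ii), all species are therefore present. Then $\cE(\log(F^\infty/\mu))=0$, so $F^\infty$ is an equilibrium by Lemma~\ref{lem:gap}. It has the same invariants as $\mu$, and thus equals $\mu$.

Consequently $\|F(t_l)-\mu\|_{W_2}\to0$. Summing \eqref{eq:bilinear} over the modes and using H\"older's inequality, we obtain \eqref{eq:quad} with $q=2$ in the spaces $W_2$ and $W_{\bar q}$. The continuity argument of Step~6, applied to \eqref{eq:decay} summed over $\xi$, proves (ii). \qed

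\section{Conclusion}

We have shown that, for homogeneous reacting mixtures with hard potentials, the linearized spectral gap is the optimal threshold for the rate of relaxation from arbitrary data. For locally bounded kernels, boundary equilibria are no obstruction, whatever the network.

Some questions remain open. Our argument does not cover $\gamma=0$, and it handles the singular kernels (B4$'$) only under (NB). It would be natural to remove the lower bound on the masses in Theorem~\ref{th:torus}(ii), and to include dissociation and recombination. An unconditional result for all data on the torus is not known even for a single species.

\end{document}
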